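\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\kla}[1]{\langle #1\rangle}
\newcommand{\st}{\;|\;}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{{\restriction}}
\newcommand{\V}{\mathrm{V}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\phi}{\varphi}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\bM}{\bar{M}}
\newcommand{\bN}{\bar{N}}
\newcommand{\BFA}{\mathsf{BFA}}
\newcommand{\ATP}{\mathsf{ATP}}
\newcommand{\bv}[1]{\mathopen{\lbrack\!\lbrack}#1\mathclose{\rbrack\!\rbrack}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Bounded forcing axioms from Aronszajn tree preservation: a direct proof}
\author{Claude}
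\date{Autonomous unpublished manuscript}

\begin{abstract}
Fuchs proved that if $\lambda^\omega=\lambda$ and a forcing notion adds no countable subsets to $\lambda$, then three principles for that forcing are equivalent at $(\omega_1,\lambda)$: the bounded forcing axiom, $\Sigma^1_1$-absoluteness, and Aronszajn tree preservation. I prove this by a cycle of three short implications, using only the basic properties of Boolean-valued forcing. The forcing axiom is obtained from a tree of partial choice functions through the given antichains. This removes the need for the characterization of the axiom by elementary embeddings, and for the coding and the auxiliary collapse of the original proof.
\end{abstract}

\maketitle

\section{Introduction}

Fuchs \& Minden \cite{FM} showed that under the continuum hypothesis, the bounded forcing axiom for a natural class of forcing notions that add no reals amounts to the preservation of Aronszajn trees of height and width $\omega_1$. Their work builds on Bagaria's characterization of bounded forcing axioms by generic absoluteness \cite{Bagaria}. An equivalence of this kind is also stated, without proof and without the restriction on reals, by Zapletal \cite{Zapletal}. Fuchs \cite{Fuchs} pointed out that some restriction is needed, and found the general theorem: if $\lambda^\omega=\lambda$ and $\P$ adds no countable subsets to $\lambda$, then the bounded forcing axiom, $\Sigma^1_1$-absoluteness and Aronszajn tree preservation for $\P$ are equivalent at $(\omega_1,\lambda)$. This is \cite[Theorem 3.5]{Fuchs},\footnote{Numbered references to \cite{Fuchs} are to the arXiv version.} and my aim is to give a simpler proof of it.

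The original proof handles the forcing axiom through a quoted characterization in terms of $\Sigma_1$-formulas and elementary embeddings, due to Claverie \& Schindler \cite{CS}. It passes from tree preservation to $\Sigma^1_1$-absoluteness by a tree of elementary chains, and from there to that characterization. The latter step carries most of the weight. It requires a translation of formulas about $H_{\lambda^+}$ into second order formulas about codes, a further extension by $\mathrm{Col}(\omega_1,\lambda)$ to keep the codes well-founded, and two results showing that $\Sigma^1_1$-absoluteness survives composition with this collapse \cite[2.9--2.11 and 3.1--3.3]{Fuchs}.

All of this can be avoided by working with the antichains themselves and going around the cycle in the other direction:
\[
\text{tree preservation}\implies\text{bounded forcing axiom}\implies\Sigma^1_1\text{-absoluteness}\implies\text{tree preservation}.
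\]
A filter meeting $\omega_1$ many maximal antichains is essentially a branch through the tree of countable attempts to choose compatible members from them. This gives the first implication in one paragraph, and it is the only place where the two hypotheses are used. No step needs a model of set theory to be reflected, so the problem of well-foundedness never arises.

The individual tools are not new. Trees of attempts are a standard device, and Fuchs's tree of elementary chains is one. I have not found the argument with the present tree in the literature, though it may be what lies behind Zapletal's remark. The second implication uses the familiar method of evaluating names by a partially generic filter, as in \cite{Bagaria} and \cite{CS}. Henney-Turner \& Schlicht \cite{HTS} develop that method into a general correspondence between forcing axioms and name principles, from which they derive a one-cardinal version of the equivalence with $\Sigma^1_1$-absoluteness. The induction I use is that of \L o\'s's theorem for Boolean-valued models; see Mansfield \cite{Mansfield} and Hamkins \& Seabold \cite{HS}. It is carried out in full below. What this note contributes is the route, along which none of the results just mentioned has to be quoted.

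Section \ref{sec:Principles} fixes the definitions, and Section \ref{sec:Implications} contains the entire proof of the main theorem. Section \ref{sec:Arbitrary} adds one short argument which recovers Fuchs's results about arbitrary forcing notions as well.

\section{Three principles}
\label{sec:Principles}

Throughout, $\lambda$ is an uncountable cardinal, $\P$ is a forcing notion, and $\omega_1$ means $\omega_1^\V$. Names, Boolean values and generic filters refer to the complete Boolean algebra $\B$ of $\P$. Filters are proper, and antichains do not contain $0$. A subset of $\B$ is \emph{centered} if each of its finite subsets has nonzero meet, or equivalently, if it is contained in a filter. I will use the maximum principle \cite[Chapter 14]{Jech}: if it is forced that some object has a given property, then there is a name which is forced to have it.

The principles are those of \cite[Section 2]{Fuchs}. I state them for a single forcing notion, since each holds for a class just in case it holds for every member of the class.

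\subsection{Tree preservation}

An \emph{$(\omega_1,\lambda)$-tree} is a tree $T$ of height $\omega_1$ whose levels $T_\xi$ have size at most $\lambda$. A \emph{cofinal branch} is a chain that meets every level; this is the same as a downward closed chain of order type $\omega_1$. The tree is \emph{Aronszajn} if it has no cofinal branch.

\begin{defn}
$\ATP_\P(\omega_1,\lambda)$ says that if $T$ is an $(\omega_1,\lambda)$-tree and $\P$ forces that $T$ has a cofinal branch, then $T$ has a cofinal branch in $\V$.
\end{defn}

In other words, for each Aronszajn $(\omega_1,\lambda)$-tree, some condition forces that it remains Aronszajn.

\subsection{The forcing axiom}

The following principle goes back to Goldstern \& Shelah \cite{GS}.

\begin{defn}
$\BFA_\P(\omega_1,\lambda)$ says that for every sequence $\kla{A_\xi\st\xi<\omega_1}$ of maximal antichains of $\B$, each of size at most $\lambda$, some filter in $\B$ meets every $A_\xi$.
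\end{defn}

\subsection{Absoluteness}

A \emph{$\Sigma^1_1$-sentence} over a language $\calL$ has the form $\exists Y_1\ldots\exists Y_k\,\psi$, where the $Y_i$ are relation variables and $\psi$ is a first order sentence of $\calL\cup\{Y_1,\ldots,Y_k\}$. The symbol $\prec$ refers to first order elementarity.

\begin{defn}
\label{def:Abs}
\emph{$\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$} says the following. Let $M$ be a structure of size $\lambda$ for a language $\calL$ consisting of $\omega_1$ many relation symbols, and let $\phi$ be a $\Sigma^1_1$-sentence over $\calL$. If $\P$ forces that $M\models\phi$, then in $\V$, some $\bM\prec M$ satisfies $\phi$.
\end{defn}

\section{Implications between the principles}
\label{sec:Implications}

Call $\P$ \emph{$[\lambda]^\omega$-preserving} if $([\lambda]^\omega)^{\V[G]}=([\lambda]^\omega)^\V$ for every generic $G$. In that case, if $D\in\V$ has size at most $\lambda$, then every subset of $D$ that is countable in $\V[G]$ belongs to $\V$, as one sees by applying an injection of $D$ into $\lambda$ that lies in $\V$.

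\begin{lem}
\label{lem:ATPtoBFA}
If $\lambda^\omega=\lambda$ and $\P$ is $[\lambda]^\omega$-preserving, then $\ATP_\P(\omega_1,\lambda)$ implies $\BFA_\P(\omega_1,\lambda)$.
\end{lem}

\begin{proof}
Given maximal antichains $\kla{A_\xi\st\xi<\omega_1}$ of size at most $\lambda$, let
\[
T=\bigcup_{\alpha<\omega_1}\Big\{s\in\prod_{\xi<\alpha}A_\xi\;\Big|\;\text{the range of $s$ is centered}\Big\},
\]
ordered by inclusion. Its levels have size at most $\lambda^\omega=\lambda$. For any generic $G$, let $g(\xi)$ be the unique member of $G\cap A_\xi$. If $\alpha<\omega_1$, then $g\rest\alpha$ is a countable subset of $\omega_1\times\bigcup_{\xi<\omega_1}A_\xi$, a set of size $\lambda$ at most, so $g\rest\alpha\in\V$. Its range is contained in $G$, so $g\rest\alpha\in T$. Hence $T$ has height $\omega_1$, and $\P$ forces that it has a cofinal branch. By $\ATP_\P(\omega_1,\lambda)$, it has one in $\V$. The union of that branch is a function whose range is centered and meets every $A_\xi$, and any filter containing this range is as required.
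\end{proof}

\begin{lem}
\label{lem:BFAtoAbs}
$\BFA_\P(\omega_1,\lambda)$ implies $\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$.
\end{lem}

\begin{proof}
Let $M$, $\calL$ and $\phi=\exists Y_1\ldots\exists Y_k\,\psi$ be as in Definition \ref{def:Abs}, with $M\models\phi$ forced. We may take the universe of $M$ to be $\lambda$. Put $\calL^+=\calL\cup\{Y_1,\ldots,Y_k\}$, and fix a name $\dot N$ for an $\calL^+$-expansion of $M$ satisfying $\psi$. For an $\calL^+$-formula $\chi$ and names $\vec\tau$ for elements of $\lambda$, abbreviate $\bv{\dot N\models\chi(\vec\tau)}$ to $\bv{\chi(\vec\tau)}$. Checks on ordinals are omitted. By the absoluteness of first order satisfaction,
\begin{equation}
\label{eq:Old}
\text{for $\calL$-formulas $\chi$ and $\vec a\in\lambda$, the value $\bv{\chi(\vec a)}$ is $1$ if $M\models\chi(\vec a)$, and $0$ otherwise.}
\end{equation}

For each $\calL^+$-formula $\chi(x,\vec y)$ and each $\vec\tau$, there is a name $\sigma$ for an element of $\lambda$ with
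\begin{equation}
\label{eq:Witness}
\bv{\exists x\,\chi(x,\vec\tau)}=\bv{\chi(\sigma,\vec\tau)}:
\end{equation}
let $\sigma$ name the least witness, or $0$ if there is none. There are only $\omega_1$ many formulas. So, starting from $\{\check 0\}$ and closing off in $\omega$ steps, we get a nonempty set $S$ of at most $\omega_1$ many names for elements of $\lambda$ which contains such a $\sigma$ for every $\chi$ and all $\vec\tau\in S$.

For $\tau\in S$, the nonzero values $\bv{\tau=\alpha}$, $\alpha<\lambda$, form a maximal antichain of size at most $\lambda$. By $\BFA_\P(\omega_1,\lambda)$, some filter meets all of these antichains. Extend it to an ultrafilter $U$, and let $v(\tau)$ be the unique $\alpha$ with $\bv{\tau=\alpha}\in U$. Let $\bM$ be the substructure of $M$ with universe $X=\{v(\tau)\st\tau\in S\}$. Expand it to an $\calL^+$-structure $\bN$ by letting $Y_i(\vec a)$ hold iff $\bv{Y_i(\vec a)}\in U$. I claim that for all $\calL^+$-formulas $\chi$ and all $\vec a\in X$,
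\begin{equation}
\label{eq:Los}
\bN\models\chi(\vec a)\iff\bv{\chi(\vec a)}\in U.
\end{equation}
For atomic formulas, this holds by \eqref{eq:Old} and the definition of $\bN$. It is preserved by the connectives because $U$ is an ultrafilter. In the step for $\exists x\,\chi(x,\vec a)$, the direction from left to right holds because $\bv{\chi(b,\vec a)}\le\bv{\exists x\,\chi(x,\vec a)}$ for every $b\in X$. Conversely, suppose that $\bv{\exists x\,\chi(x,\vec a)}\in U$. Choose $\tau_j\in S$ with $v(\tau_j)=a_j$, choose $\sigma\in S$ as in \eqref{eq:Witness}, and let $b=v(\sigma)\in X$. Then
\[
\bv{\exists x\,\chi(x,\vec a)}\wedge\bigwedge_j\bv{\tau_j=a_j}\wedge\bv{\sigma=b}\ \le\ \bv{\chi(b,\vec a)}.
\]
The left side is a finite meet of members of $U$, so $\bN\models\chi(b,\vec a)$ by induction. This proves \eqref{eq:Los}.

Now \eqref{eq:Old} and \eqref{eq:Los} give $\bM\prec M$. Since $\bv{\psi}=1$, \eqref{eq:Los} also gives $\bN\models\psi$, and so $\bM\models\phi$.
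\end{proof}

\begin{lem}
\label{lem:AbstoATP}
$\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$ implies $\ATP_\P(\omega_1,\lambda)$.
\end{lem}

\begin{proof}
Let $T$ be an $(\omega_1,\lambda)$-tree that is forced to have a cofinal branch. We may assume that $T$ has size exactly $\lambda$, by adding $\lambda$ many isolated nodes to $T_0$; these lie on no cofinal branch. Let $M=\kla{T,<_T,E,T_\xi}_{\xi<\omega_1}$, where $E$ is the relation of being on the same level. Then $\P$ forces that $M$ satisfies the $\Sigma^1_1$-sentence
\[
\text{``there is a $<_T$-chain $Y$ such that every node is $E$-related to a member of $Y$.''}
\]
So in $\V$, this sentence holds in some $\bM\prec M$, with a witness $Y$. By elementarity, $\bM$ has a node in each $T_\xi$. Hence so does $Y$, which makes $Y$ a cofinal branch of $T$.
\end{proof}

\begin{thm}[Fuchs {\cite[Theorem 3.5]{Fuchs}}]
\label{thm:Main}
Suppose that $\lambda^\omega=\lambda$ and that $\P$ is $[\lambda]^\omega$-preserving. Then these principles are equivalent:
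\begin{enumerate}[label=(\alph*)]
\item $\BFA_\P(\omega_1,\lambda)$,
\item $\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$,
\item $\ATP_\P(\omega_1,\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{lem:BFAtoAbs}, \ref{lem:AbstoATP} and \ref{lem:ATPtoBFA} give (a)$\implies$(b), (b)$\implies$(c) and (c)$\implies$(a), respectively.
\end{proof}

\begin{cor}[{\cite[Corollary 3.7]{Fuchs}}]
If $\P$ adds no reals, then the three principles are equivalent for $\lambda=2^\omega$.
\end{cor}

\begin{proof}
We have $(2^\omega)^\omega=2^\omega$. A countable set of reals is coded by one real, so $\P$ is $[2^\omega]^\omega$-preserving.
\end{proof}

\section{Arbitrary forcing notions}
\label{sec:Arbitrary}

The long step of the original proof shows that (b) implies (a) with no hypothesis on $\P$ or on $\lambda^\omega$. This was not needed above, but it too has a direct proof, on the pattern of Lemma \ref{lem:AbstoATP}.

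\begin{obs}
\label{obs:AbstoBFA}
$\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$ implies $\BFA_\P(\omega_1,\lambda)$.
\end{obs}

\begin{proof}
Given maximal antichains $\kla{A_\xi\st\xi<\omega_1}$ of size at most $\lambda$, let $C$ be the set of nonzero finite meets of members of $\bigcup_{\xi<\omega_1}A_\xi$. The disjoint union of $C$ and $\lambda$ has size $\lambda$. Make it a structure $M$ with the relations
\[
K=\{\kla{a,b,c}\in C^3\st a\wedge b=c\},\qquad R=\{\kla{\xi,a}\st \xi<\omega_1,\ a\in A_\xi\},\qquad \{\xi\}\quad(\xi<\omega_1).
\]
Let $\phi$ say that there is a set $Y$ such that
\[
\forall a,b\in Y\ \exists c\in Y\ K(a,b,c)\qquad\text{and}\qquad\forall x\,\big(\exists a\,R(x,a)\rightarrow\exists a\in Y\ R(x,a)\big).
\]
For every generic $G$, the set $G\cap C$ witnesses $M\models\phi$. So in $\V$, some $\bM\prec M$ satisfies $\phi$, with a witness $Y$. By elementarity, $\bM$ contains each $\xi<\omega_1$ and satisfies $\exists a\,R(\xi,a)$. Thus $Y$ meets every $A_\xi$. It is also a subset of $C$ closed under finite meets, so it generates a filter.
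\end{proof}

Together with Lemmas \ref{lem:BFAtoAbs} and \ref{lem:AbstoATP}, this yields \cite[Theorem 3.3 and Corollary 3.6]{Fuchs}:

\begin{cor}
For every forcing notion $\P$ and every uncountable cardinal $\lambda$, $\BFA_\P(\omega_1,\lambda)$ is equivalent to $\Sigma^1_1(\omega_1,\lambda)$-absoluteness for $\P$, and both imply $\ATP_\P(\omega_1,\lambda)$.
\end{cor}

Fuchs asks whether tree preservation implies the bounded forcing axiom for the class of all subcomplete forcing notions when $\lambda>2^\omega$ is regular \cite[Section 5]{Fuchs}. The present argument does not decide this. Such forcing notions may add countable subsets to $\lambda$, and then the functions $g\rest\alpha$ in the proof of Lemma \ref{lem:ATPtoBFA} need not belong to $\V$.

\end{document}
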